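\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\eps{\epsilon}

\title{A short proof that real chromatic roots of planar triangulations approach four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof by hand of Royle's theorem that planar triangulations have real chromatic roots arbitrarily close to 4, using an explicit triangulation on $8n+8$ vertices which, for all large $n$, has a root between $4-1/n$ and $4$.
\end{abstract}

\section{Introduction}

The number $P(G,x)$ of proper colourings of a graph $G$ with $x$ available colours is a polynomial in $x$, and its zeros are the {\em chromatic roots} of $G$. Birkhoff \& Lewis \cite{BL} proved that a planar graph has no chromatic root in $[5,\infty)$, and conjectured the same for $[4,\infty)$. Beraha \& Kahane \cite{BK} later showed that {\em complex} chromatic roots of planar graphs accumulate at 4, but the corresponding question for {\em real} roots was still open when Jackson \cite{J} surveyed the subject.

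It was answered by Royle \cite{R}, who proved that for every $\delta>0$ some planar triangulation has a real chromatic root in $(4-\delta,4)$. His graphs are long cylinders of triangular lattice, closed by a wheel at one end and by a special graph at the other. The proof expands the eigenvectors of a $4\times4$ transfer matrix as series in $4-x$. The decisive sign is then read off from four chromatic polynomials, found by computer, that belong to a 16-vertex end-graph.

Perrett \& Thomassen \cite{PT} went on to show that the real chromatic roots of planar graphs are dense in $[32/27,4]$, except possibly in a small interval around $(5+\sqrt5)/2$. Recently Mactabi \cite{M} showed that those of planar triangulations accumulate at every non-integer Beraha number $4\cos^2(\pi/\ell)$, which implies Royle's theorem. A quicker route to that theorem can be extracted from \cite[Proposition 2.2]{M}, where a triangulated disk with three parameters is tuned to a given value of $x$ by two nested limits.

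In this paper we keep Royle's cylinder but dispense with the special end-graph, by splicing {\em two} cylinders together. The proof then consists of a $2\times2$ recurrence, a quadratic form and a single limit. It uses no computer calculation and quotes no result on colourings, not even the 4-colour theorem. It also gives a rate of convergence: our $n$th triangulation has a root in $(4-1/n,4)$ for all large $n$.

\section{Spliced lattice graphs}

The {\em tube} $T_n$ is a plane graph bounded by a 4-cycle, called its {\em rim}. The first tube $T_0$ is the 4-wheel. To obtain $T_{n+1}$, surround the rim $a_1a_2a_3a_4$ of $T_n$ with a new rim $b_1b_2b_3b_4$, and join $a_j$ to $b_j$ and $b_{j+1}$ (subscripts modulo 4). Thus $T_n$ has $4n+1$ interior vertices, its inner faces are triangles, and its rim has no chord.

The {\em splice} consists of a 4-cycle $c_1c_2c_3c_4$, a vertex $p$ inside it joined to $c_1,c_2,c_3$, and a vertex $q$ outside it joined to $c_4,c_1,c_2$ (see Figure~\ref{fig}). Its faces are four triangles and the two quadrilaterals $c_1pc_3c_4$ and $qc_2c_3c_4$.

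Let $G_n$ be obtained by gluing a copy of $T_n$, along its rim, into each of these quadrilaterals. Then $G_n$ is a simple planar triangulation with $8n+8$ vertices and maximum degree at most 7.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\draw (-2,-2)--(2,-2)--(2,2)--(-2,2)--cycle;
\draw (0,-1.1)--(1.1,0)--(0,1.1)--(-1.1,0)--cycle;
\draw (-2,-2)--(0,-1.1)--(2,-2)--(1.1,0)--(2,2)--(0,1.1)--(-2,2)--(-1.1,0)--cycle;
\draw (0,-1.1)--(0,1.1) (-1.1,0)--(1.1,0);
\foreach \i/\j in {-2/-2,2/-2,2/2,-2/2,0/-1.1,1.1/0,0/1.1,-1.1/0,0/0}
  \fill (\i,\j) circle (3pt);
\node[left] at (-2,-2) {$b_1$}; \node[right] at (2,-2) {$b_2$};
\node[right] at (2,2) {$b_3$}; \node[left] at (-2,2) {$b_4$};
\node at (0,-1.5) {$a_1$}; \node at (1.55,0) {$a_2$};
\node at (0,1.5) {$a_3$}; \node at (-1.55,0) {$a_4$};
\end{scope}
\begin{scope}[xshift=5.5cm,yshift=-1cm]
\fill[gray!25] (0,0)--(2,1)--(3,3)--(0,3)--cycle;
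\draw (0,0)--(3,0)--(3,3)--(0,3)--cycle;
\draw (0,0)--(2,1)--(3,3) (2,1)--(3,0);
\draw (0,3)--(-1,-1)--(3,0) (-1,-1)--(0,0);
\foreach \i/\j in {0/0,3/0,3/3,0/3,2/1,-1/-1}
  \fill (\i,\j) circle (3pt);
\node at (0.3,0.5) {$c_1$}; \node[right] at (3,0) {$c_2$};
\node[right] at (3,3) {$c_3$}; \node[left] at (0,3) {$c_4$};
\node[above left] at (2,1) {$p$}; \node[left] at (-1,-1) {$q$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The tube $T_1$ and the splice. One tube is glued into the shaded face, and the other into the outer face.}
\label{fig}
\end{figure}

\section{Chromatic Polynomials}

Given a proper colouring of a labelled 4-cycle, put $u=1$ if its first and third vertices have the same colour, and $u=0$ otherwise. Define $v$ in the same way from the second and fourth vertices. We call $s=u+v$ the number of {\em repeats}, so that the cycle carries $4-s$ colours. Throughout, we write $\eps=4-x$.

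\begin{lemma}\label{lem:tube}
Define polynomials $\alpha_n$ and $\beta_n$ by
$$
\binom{\alpha_n}{\beta_n}=M^n\binom{-\eps}{1},\qquad
M=\begin{pmatrix}
2-9\eps+10\eps^2-4\eps^3+\eps^4 & -2\eps(1-\eps)^2\\
2\eps(1-\eps) & 2(1-\eps)^2
\end{pmatrix}.
$$
For every integer $x\ge4$, a proper $x$-colouring of the rim of $T_n$ with $s$ repeats extends to $T_n$ in exactly $\alpha_n+\beta_ns$ ways.
\end{lemma}

\begin{proof}
The hub of $T_0$ has $x-4+s=-\eps+s$ available colours, which settles the case $n=0$. Now fix a proper colouring of the rim $b_1b_2b_3b_4$ of $T_{n+1}$, with parameters $u$, $v$ and $s$. By induction it has $\alpha_nX+\beta_nY$ extensions, where $X$ is the number of ways to extend it to the cycle $a_1a_2a_3a_4$, and $Y$ is the total number of repeats on that cycle over all these ways.

A colour shared by $a_1$ and $a_3$ must avoid the colours of all the $b_j$. It can therefore be chosen in $x-4+s$ ways, after which $a_2$ and $a_4$ have $x-3$ choices each. The same holds for a colour shared by $a_2$ and $a_4$, so
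$$
Y=2(x-3)^2(x-4+s)=-2\eps(1-\eps)^2+2(1-\eps)^2s.
$$

We find $X$ by inclusion--exclusion over the monochromatic edges of $a_1a_2a_3a_4$. The colouring of the $b_j$ leaves $x-2$ colours for a single $a_j$. It leaves $x-3+u$ common colours for each of the pairs $a_1a_2$ and $a_3a_4$, and $x-3+v$ for each of $a_2a_3$ and $a_4a_1$. For three or four of the $a_j$ it leaves $x-4+s$ common colours. Hence
\begin{align*}
X={}&(x-2)^4 &&\text{(no edge)}\\
&-(x-2)^2\bigl(4(x-3)+2s\bigr) &&\text{(one edge)}\\
&+(x-3+u)^2+(x-3+v)^2 &&\text{(two opposite edges)}\\
&+4(x-2)(x-4+s) &&\text{(two adjacent edges)}\\
&+(-4+1)(x-4+s) &&\text{(three or four edges).}
\end{align*}
As $u^2=u$ and $v^2=v$, the third line is $2(x-3)^2+(2x-5)s$, and so
$$
X=(2-9\eps+10\eps^2-4\eps^3+\eps^4)+2\eps(1-\eps)s.
$$
The coefficients of $1$ and $s$ in $X$ and $Y$ form the two columns of $M$, as required.
\end{proof}

\begin{lemma}\label{lem:splice}
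With $\alpha=\alpha_n$ and $\beta=\beta_n$, we have
\begin{multline*}
P(G_n,x)=x(x-1)(x-2)\Bigl[(x-2)(\alpha+\beta)^2\\
+2(x-3)\alpha\bigl((x-2)\alpha+(x-1)\beta\bigr)
+(x-3)\bigl((x-3)\alpha+\beta\bigr)^2\Bigr].
\end{multline*}
This is a quadratic form in $(\alpha,\beta)$ whose coefficients are polynomials in $x$, and at $x=4$ it becomes
$$
Q(\alpha,\beta)=24\,(7\alpha^2+12\alpha\beta+3\beta^2).
$$
\end{lemma}

\begin{proof}
It is enough to prove the identity for integers $x\ge4$. Fix a proper colouring of $c_1c_2c_3c_4$ with parameters $u$ and $v$. There are $x-3+u$ colours available for $p$, and the colour of $c_4$ is among them exactly when $v=0$. The rim $c_1pc_3c_4$ has $u+1$ repeats if $p$ takes that colour, and $u$ repeats otherwise. By Lemma~\ref{lem:tube}, the inside of $c_1c_2c_3c_4$ can thus be coloured in
$$
(x-3+u)(\alpha+\beta u)+(1-v)\beta
$$
ways. The count for the outside is the same with $u$ and $v$ exchanged. There are four cases.
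{\small
$$
\begin{array}{c|c|c|c}
(u,v)&\text{colourings of }c_1c_2c_3c_4&\text{inside}&\text{outside}\\ \hline
(1,1)&x(x-1)&(x-2)(\alpha+\beta)&(x-2)(\alpha+\beta)\\
(1,0)&x(x-1)(x-2)&(x-2)\alpha+(x-1)\beta&(x-3)\alpha\\
(0,1)&x(x-1)(x-2)&(x-3)\alpha&(x-2)\alpha+(x-1)\beta\\
(0,0)&x(x-1)(x-2)(x-3)&(x-3)\alpha+\beta&(x-3)\alpha+\beta
\end{array}
$$
}%
Multiplying along each row and adding gives the result.
\end{proof}

\section{Roots Approaching Four}

At $x=4$ the matrix $M$ is simply $2I$. Just below 4, its powers pull $(\alpha_n,\beta_n)$ towards the direction $(-1,2)$, and $Q(-1,2)=-120$ is {\em negative}. To make this precise we let $\eps$ shrink like $1/n$.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, the planar triangulation $G_n$ has a real chromatic root in $(4-1/n,\,4)$.
\end{theorem}

\begin{proof}
At $x=4$ we have $(\alpha_n,\beta_n)=(0,2^n)$, so $P(G_n,4)=72\cdot4^n>0$. It therefore suffices to show that $P(G_n,4-1/n)<0$ for large $n$.

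By Lemma~\ref{lem:tube},
$$
\tfrac12M=I+\eps N+O(\eps^2),\qquad
N=\begin{pmatrix}-9/2&-1\\1&-2\end{pmatrix}.
$$
Fix $t>0$, put $\eps=t/n$ and let $n\to\infty$. The matrices $\frac12M$ and $e^{tN/n}$ have operator norm $1+O(1/n)$ and differ by $O(1/n^2)$, so their $n$th powers differ by $O(1/n)$. Thus $2^{-n}M^n\to e^{tN}$.

The matrix $N$ has eigenvectors $(-1,2)^T$ and $(2,-1)^T$, with eigenvalues $-5/2$ and $-4$ respectively. Writing $y=e^{-3t/2}$, we get
$$
2^{-n}\binom{\alpha_n}{\beta_n}\to e^{tN}\binom01
=\frac{2e^{-5t/2}}3\binom{-1}2+\frac{e^{-4t}}3\binom2{-1}
=\frac{e^{-5t/2}}3\binom{2y-2}{4-y}.
$$
Since $x\to4$, Lemma~\ref{lem:splice} now gives
\begin{equation}\label{eq:limit}
4^{-n}P(G_n,4-t/n)\to\frac{e^{-5t}}9\,Q(2y-2,\,4-y)
=\frac{8e^{-5t}}3\,(7y^2+40y-20).
\end{equation}
For $t=1$ we have $0<y<1/4$, so this limit is negative.
\end{proof}

This completes the proof of Royle's theorem. The limit \eqref{eq:limit} also locates a root more accurately. It changes sign at
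$$
t=c=\tfrac23\log\frac{7}{6\sqrt{15}-20}\approx0.514,
$$
and so $G_n$ has a chromatic root $4-(c+o(1))/n$.

\section{Other end-graphs}

The wheels at the two ends of $G_n$ can be replaced by many other graphs, giving infinitely many families. Let $A$ and $B$ be triangulations of a square, and let $G_n(A,B)$ be defined like $G_n$, but with the two tubes grown from $A$ and $B$ in place of $T_0$.

\begin{theorem}
Suppose that each of $A$ and $B$ has a proper 4-colouring that uses only two colours on its boundary. Then there is a constant $t$ such that $G_n(A,B)$ has a real chromatic root in $(4-t/n,\,4)$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Count the extensions of a proper boundary colouring to $A$ by inclusion--exclusion over the sets of non-boundary edges. A set that connects two consecutive boundary vertices contributes nothing. By planarity, any other set connects at most one opposite pair. So the count has the form $f+gu+hv$, where $f$, $g$ and $h$ are polynomials in $x$.

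In the proof of Lemma~\ref{lem:tube}, each opposite pair contributed $Y/2$ to $Y$. That lemma therefore holds for $n\ge1$ with the starting vector replaced by $(\alpha_0,\beta_0)=(f,(g+h)/2)$. At $x=4$, the numbers $\alpha_0$ and $\alpha_0+2\beta_0$ count the extensions of boundary colourings with four and two colours respectively. Hence $\alpha_0\ge0$ and $\alpha_0+2\beta_0>0$, and so also $\alpha_0+\beta_0>0$. The same is true for $B$.

Now use the table in Lemma~\ref{lem:splice}, with the values for $A$ inside and those for $B$ outside. Its first row shows that $P(G_n(A,B),4)>0$. The whole table gives a bilinear form, which at $x=4$ is the symmetric one associated with $Q$. At $x=4$, the coefficient of the eigenvector $(-1,2)$ in $(\alpha_0,\beta_0)$ is $\lambda_A=(\alpha_0+2\beta_0)/3>0$, and likewise $\lambda_B>0$. As before, $4^{-n}P(G_n(A,B),4-t/n)$ converges, and its limit is
$$
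e^{-5t}\bigl(-120\lambda_A\lambda_B+O(e^{-3t/2})\bigr),
$$
which is negative for large $t$.
\end{proof}

\subsection{Notes}

The tubes are those of Beraha \& Kahane \cite{BK}, and the existence of a $2\times2$ transfer matrix for them is well known (see Jacobsen, Salas \& Sokal \cite{JSS}). Its eigenvalues $2-5\eps+O(\eps^2)$ and $2-8\eps+O(\eps^2)$ appear in \cite{R}, together with the eigenvectors in other coordinates. We also owe to \cite{R} the plan of forcing a sign change just below 4 with such a tube. The expression $f+gu+hv$ is the classical linear relation for a 4-ring, versions of which are in \cite{BL}, \cite{R} and \cite[Lemma 2.1]{M}. Mactabi's disks also join two large pieces after a quarter turn, although the pieces are built from fans. As far as we know, the family $G_n$ and the limit \eqref{eq:limit} are new. Our graphs differ from Royle's, and we make no new claim about his particular family.

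The reason for using two tubes is as follows. Just below 4, a long tube acts on the colourings of its rim roughly as a positive multiple of the weight $2s-1$. Royle \cite{R} showed, in effect, that summing this weight over the 4-colourings of a fixed planar end-graph never gives a negative number. With one tube, he therefore needs an end-graph for which the sum vanishes and the next term in $\eps$ is negative. With two tubes the weights are multiplied together, and their sum over the 4-colourings of the splice is already negative: it is $Q(-1,2)=-120$.

\end{document}
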